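\documentclass[reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}

\DeclareMathOperator{\Kh}{Kh}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\sq}{sq}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\bs}{\mathbin{\natural}}

\begin{document}
\parindent0em
\setlength\parskip{.1cm}
\title{Exotic surfaces detected by a second Steenrod square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson--Lipshitz--Sarkar showed that the map of Khovanov spectra induced by a link cobordism is an isotopy invariant up to sign. We prove that it is a strictly stronger invariant than the map on Khovanov homology, and that the additional information detects exotic surfaces. More precisely, we construct two surfaces of genus five in the four-ball which are topologically isotopic relative to the boundary, induce the same maps on Khovanov, Lee and Bar-Natan homology, and are not smoothly isotopic relative to the boundary. They are told apart by a second Steenrod square in the mapping cone associated with a reordering of crossings.
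\end{abstract}

\maketitle

\section{Introduction}

By work of Jacobsson \cite{Jac} and Bar-Natan \cite{BN}, a smooth oriented surface in the four-ball induces a map on Khovanov homology which, up to sign, is unchanged by isotopies fixing the boundary. Sundberg and Swann \cite{SS} used this map to distinguish slice discs. Hayden and Sundberg \cite{HS} then showed that it can distinguish surfaces which are topologically isotopic, see also \cite{HKMPS}.

Lipshitz and Sarkar \cite{LSa} refined Khovanov homology to a spectrum, and lifted the cobordism maps to maps of spectra \cite{LSc}. The isotopy invariance of these maps was established in their joint work with Lawson \cite{LLSb}. For links the spectrum is known to be stronger than the homology \cite{Seed}, and its second Steenrod square \cite{LSb} has recently been used to obstruct the sliceness of the Conway knot \cite{Con}.

For surfaces the corresponding problem is whether the map of spectra can separate two surfaces that the map on homology cannot. Non-trivial Hopf-type invariants of cobordisms are given in \cite{LLSb}, but we know of no earlier pair of surfaces in the four-ball with this property. We show that such pairs exist, and that they can be exotic.

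\begin{theorem}\label{thm:main}
Let $K$ be the right-handed trefoil, and $J$ the connected sum of four copies of the strongly quasipositive pretzel knot $P(-3,5,7)$. Let $L$ be the split union of $T(2,5)\# J$ and the mirror of $K$. Then $L$ bounds two smooth, connected, oriented surfaces $\Sigma_0,\Sigma_1\subset B^4$ of genus $5$ with the following properties.
\begin{enumerate}
\item They are topologically ambiently isotopic relative to $L$.
\item Up to sign, they induce chain homotopic maps on the universal Khovanov complex over $\Z[h,t]$. In particular, they induce the same maps on Khovanov, Lee and Bar-Natan homology, with any coefficients.
\item Regarded as cobordisms from $K$ to $T(2,5)\# J$, they induce maps of Khovanov spectra which are not homotopic, even up to sign. Hence they are not smoothly isotopic relative to $L$.
\end{enumerate}
\end{theorem}

The construction can be repeated.

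\begin{theorem}\label{thm:family}
For every $r\geq 1$ there is a link with $r+1$ components bounding $2^r$ smooth, connected, oriented surfaces of genus $r+4$ in $B^4$, such that any two of them satisfy (1) and (2), but are not smoothly isotopic relative to the boundary.
\end{theorem}

Our use of $\Sq^2$ on a mapping cone has a precedent in Sch\"utz's construction of second Steenrod squares for odd Khovanov homology \cite{Sch}. There, a change of signs on the cube cannot be seen with $\Z/2\Z$ coefficients, but it has to be compensated by a change of framings, and the framings are seen by $\Sq^2$. Two choices are then compared by framing a mapping cone. In \cite{Sch} this shows, among other things, that $\Sq^2$ does not depend on the order of the crossings. We consider a reordering that comes from a symmetry of the diagram. The comparison is now a self-map, and the change of framing need not cancel.

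\begin{proposition}\label{prop:cone}
Let $\varphi$ be the self-map of the Khovanov spectrum $\X^7(K)$ induced by the half-turn of the closed braid $(\sigma_1\sigma_2)^2$, and let $\T$ be the mapping cone of $1-\varphi$. Then $H^2(\T;\Z/2\Z)\cong\Z/2\Z$, and $\Sq^2$ is non-zero on this group.
\end{proposition}

On the Khovanov complex the half-turn is homotopic to the identity, and our two surfaces differ only by its trace. In Section \ref{sec:calc} we calculate the Steenrod square in a framed $1$-flow category, as in \cite{Sch}. The proof in Section \ref{sec:turn} uses Thom classes instead, and applies directly to the maps of \cite{LLSb}.

Several other ingredients have predecessors. Group actions on the Khovanov spectra of periodic links were studied in \cite{BPS,SZ}. Combining a Khovanov obstruction with the topological results of Conway and Powell \cite{CP} is the strategy of \cite{HS,HKMPS}. The cocycle in Lemma \ref{lm:section} is modelled on the transverse invariants of \cite{Pla,LNS}. In gauge theory, the Hopf map has been used to detect a Dehn twist \cite{KM} and exotic surfaces \cite{LM}.

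We point out that our boundary links are disconnected, and that all isotopies fix the boundary. We do not obtain examples bounded by a knot.

\section{Khovanov spectra and cobordisms}

We collect the results from the literature that will be needed. From now on we write $\F=\Z/2\Z$.

\subsection{The Khovanov spectrum}\label{ss:spectrum}

Let $D$ be an oriented link diagram with set of crossings $N$. We identify a vertex of the cube with the set $u\subset N$ of crossings that receive the $1$-smoothing. A \emph{generator} is a vertex together with a labelling of the circles of its smoothing by $1$ and $x$. For a positive diagram, its homological degree is $|u|$ and its quantum degree is
\[
|N|+|u|+\#\{\text{labels }1\}-\#\{\text{labels }x\}.
\]
In \cite{LLSa} the generators are organized into a functor from the cube to the Burnside category. This gives a cube of wedges of sphere spectra, with one sphere for each generator. The \emph{Khovanov spectrum} $\X(D)=\bigvee_j\X^j(D)$ is the total homotopy cofibre of this cube, desuspended by the number of negative crossings. Its cohomology is $\Kh^{i,j}(D)$.

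The construction does not use an order on $N$, and it is natural for isomorphisms of functors which permute $N$. In particular, a finite group of rotations of the plane preserving $D$ acts on $\X(D)$, compare \cite{BPS,SZ}.

Call a set of generators \emph{upward closed} if it spans a subcomplex of the Khovanov cochain complex over $\F$, and \emph{downward closed} if its complement is upward closed. Such a decomposition of the generators gives a cofibre sequence
\[
\X_{\mathrm{down}}\longrightarrow \X(D)\longrightarrow \X_{\mathrm{up}},
\]
which is equivariant if the two sets are invariant. The same holds for decompositions of $\X_{\mathrm{down}}$ and $\X_{\mathrm{up}}$. The induced maps on cohomology commute with $\Sq^2$.

\subsection{Cobordism maps}

We write $\Sigma'\circ\Sigma$ for the cobordism $\Sigma$ followed by $\Sigma'$, and $\overline{\Sigma}$ for $\Sigma$ traversed backwards. A movie of an oriented cobordism $\Sigma\subset\R^3\times[0,1]$ from $D_0$ to $D_1$ induces maps
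\[
\X(\Sigma)\colon \X^j(D_0)\to \X^{j-\chi(\Sigma)}(D_1)
\]
by composing the maps of its elementary steps. A planar isotopy contributes the equivalence coming from the resulting isomorphism of Burnside functors. On cohomology, $\X(\Sigma)$ induces Khovanov's map $\Kh(\overline{\Sigma})$, up to sign.

\begin{theorem}[{\cite[Thm.1]{LLSb}}]\label{thm:LLS}
If $\Sigma$ and $\Sigma'$ are smoothly isotopic in $\R^3\times[0,1]$ relative to the boundary, then $\X(\Sigma)\simeq\pm\X(\Sigma')$.
\end{theorem}

\begin{remark}\label{rm:sign}
We will use that the sign is the same for $j=1$ and $j=7$. This already follows from the statement for each $j$ separately. Indeed, add the product cobordism of a split three-component unlink to both movies. The new map in quantum degree $4$ is a wedge containing the old maps for $j=1$ and $j=7$.
\end{remark}

We need three standard descriptions of Khovanov's chain maps, see \cite{BN,Pla}. Each holds up to sign.
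\begin{enumerate}
\item[(K1)] Deleting a positive crossing, by a saddle and a first Reidemeister move, induces the projection to the generators at which this crossing has its $0$-smoothing.
\item[(K2)] Cancelling $\sigma_k\sigma_k^{-1}$ or $\sigma_k^{-1}\sigma_k$ in a braid induces the identity on the generators at which both crossings have their oriented smoothing.
\item[(K3)] The death of a circle sends the label $x$ to $1$, and the label $1$ to $0$.
\end{enumerate}

\subsection{Surfaces with infinite cyclic group}

A \emph{$\Z$-surface} is a connected, oriented, properly embedded surface in $B^4$ whose complement has fundamental group $\Z$. We write $\Sigma\# kT^2$ for the connected sum of $\Sigma$ with $k$ standard tori, and $\bs$ for boundary connected sum. The following is due to Boyle \cite{Boy}, see also \cite{BS}.

\begin{lemma}\label{lm:handle}
Let $\Sigma$ be a smooth $\Z$-surface. The result of attaching $k$ orientation compatible $1$-handles to $\Sigma$ is smoothly isotopic to $\Sigma\# kT^2$ relative to the boundary.
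\end{lemma}

\begin{proof}
Such a handle is determined by its core, which is an arc in the exterior of $\Sigma$ with endpoints on the normal circle bundle. A meridian generates the fundamental group, so the core is homotopic to a short arc. In dimension four it is then isotopic to this arc. As $\Sigma\#T^2$ is again a $\Z$-surface, the lemma follows by induction.
\end{proof}

\begin{theorem}\label{thm:CP}
Let $J$ be a knot with Alexander polynomial $1$.
\begin{enumerate}
\item \cite[Thm.11.7B]{FQ} The knot $J$ bounds a locally flat $\Z$-surface which is a disc.
\item \cite[Thm.1.2]{CP} Any two locally flat $\Z$-surfaces of the same genus $g\geq 3$ with boundary $J$ are topologically ambiently isotopic relative to the boundary.
\end{enumerate}
\end{theorem}

\section{The half-turn of the trefoil}\label{sec:turn}

Let $D$ be the closure of $\sigma_1\sigma_2\sigma_1\sigma_2$. We draw it around the origin, so that its Seifert circles are round and it is invariant under the rotation $\rho$ by the angle $\pi$. This is a positive diagram of $K$. Number the crossings cyclically by $i\in\Z/4\Z$, so that $\rho(i)=i+2$.

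The smoothings are as follows.
\begin{itemize}
\item At $\emptyset$ there are three round circles, and at $\{i\}$ there are two circles.
\item At $\{i,i+1\}$ and at $\{1,2,3,4\}$ there is one circle.
\item At $\{i-1,i+1\}$ there is one round circle and two small circles. One small circle is adjacent to the crossing $i$, and the other to the crossing $i+2$.
\item At the complement of $\{i\}$ there are two circles, one of which is the small circle adjacent to the crossing $i$.
\end{itemize}

\subsection{The action on the Khovanov complex}

Let $R=\Z[h,t]$ and $A=R[x]/(x^2-hx-t)$, and let $C_R(D)$ be the universal Khovanov complex \cite{Khob}. The half-turn induces a chain map $\rho_\ast$. It sends a generator at $u$ to the rotated generator, multiplied by the sign of the permutation by which $\rho$ reorders $u$.

\begin{lemma}\label{lm:chain}
The map $\rho_\ast$ is chain homotopic to the identity of $C_R(D)$.
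\end{lemma}

\begin{proof}
By the standard calculation for the closure of $\sigma_1^3$, compare \cite{Khoa,Khob}, the complex $C_R(D)$ is homotopy equivalent to
\[
A\longrightarrow 0\longrightarrow A\stackrel{2x-h}{\longrightarrow}A,
\]
placed in degrees $0$ to $3$. The last two terms are a free resolution of $H^3\cong\Z[x]$. Hence a chain endomorphism is determined up to homotopy by its effect on $H^0$ and $H^3$.

The rotation preserves each of the three circles at $\emptyset$, so $\rho_\ast$ is the identity on $H^0$. The element $1\in H^3$ spans quantum degree $9$, so $\rho_\ast(1)=\pm1$. The $R$-module $H^3$ is generated by $1$ and $x$, it has no $\Z$-torsion, and $2x=h\cdot 1$. Therefore $\rho_\ast=\pm1$ on all of $H^3$.

To find the sign we use the Lefschetz number in quantum degree $9$, which is the largest quantum degree of a generator. The generators in this degree have all labels equal to $1$. They lie at $\{1,3\}$, at $\{2,4\}$, at the four vertices with $|u|=3$, and at $\{1,2,3,4\}$. The map $\rho_\ast$ is $-1$ on the first two, it fixes none of the next four vertices, and it is $+1$ on the last generator. The Lefschetz number is thus $-1$. The cohomology is $\Z$ in degree $3$, so the sign is $+1$.
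\end{proof}

\subsection{Quantum degree seven}\label{ss:seven}

Recall that the integral group $\Kh^{\ast,7}(K)$ is $\Z/2\Z$, in homological degree $3$. With coefficients in $\F$ we get one class in each of the degrees $2$ and $3$, and they are related by $\Sq^1$.

We list the generators in this quantum degree. All labels that are not mentioned are $1$.
\[
\begin{array}{c|c|l}
\text{name}&\text{vertex}&\text{circle labelled }x\\ \hline
o&\emptyset&\text{none}\\
e_i&\{i\}&\text{none}\\
m_i&\{i,i+1\}&\text{none}\\
p_i&\{i-1,i+1\}&\text{the small circle adjacent to }i\\
c_i=c_{i+2}&\{i-1,i+1\}&\text{the round circle}\\
a_i&\text{complement of }\{i\}&\text{the small circle adjacent to }i\\
b_i&\text{complement of }\{i\}&\text{the other circle}\\
z&\{1,2,3,4\}&\text{the only circle}
\end{array}
\]
The rotation adds $2$ to all indices. Up to the signs of the individual terms, the coboundary is given by
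\begin{align*}
\delta o&=e_1+e_2+e_3+e_4, & \delta p_i&=a_i+b_{i+2},\\
\delta e_i&=m_{i-1}+m_i+p_{i-1}+p_{i+1}, & \delta c_i&=b_i+b_{i+2},\\
\delta m_i&=a_{i+2}+b_{i+2}+a_{i+3}+b_{i+3}, & \delta a_i&=\delta b_i=z.
\end{align*}
The generators whose vertex contains both $2$ and $4$ are $p_1,p_3,c_1,a_1,a_3,b_1,b_3,z$. They are upward closed, and they span an acyclic complex, as we can cancel the pairs $(p_1,a_1)$, $(p_3,a_3)$, $(c_1,b_3)$ and $(b_1,z)$.

Let $\X'$ be the spectrum of the other sixteen generators. Then $\X'\to\X^7(D)$ is an equivalence which commutes with $\rho$. We write $c=c_2$. The cochain
\begin{equation}\label{eq:y}
y=m_3+p_2+c
\end{equation}
is a cocycle of $\X'$ over $\F$. Since $c$ occurs in no coboundary, $y$ generates $H^2(\X';\F)$.

\subsection{The action on the spectrum}

Let $G=\{1,\rho\}$ and let $\lambda$ be its sign representation. We write $H^\ast_G$ for the cohomology of homotopy orbits with coefficients in $\F$, a module over $H^\ast(BG;\F)=\F[w]$.

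Suppose that $V$ is the sum of $\ell$ copies of $\lambda$ and a trivial representation. Then $H^\ast_G(S^V)$ is free on a Thom class $U$, and
\begin{equation}\label{eq:thom}
\Sq^1U=\ell\, wU,\qquad \Sq^2U=\binom{\ell}{2}w^2U.
\end{equation}
So two sign changes cancel as far as orientations are concerned, but they are still seen by $\Sq^2$. This is also what separates the two squares of \cite{Sch}, which by a theorem of Rajapakse \cite{Raj} arise from letting a sign reverse one, respectively three, coordinates.

\begin{lemma}\label{lm:borel}
There is a class $\hat y\in H^2_G(\X')$ which restricts to $y$ and satisfies
\[
\Sq^2\hat y=w^2\hat y+w\Sq^1\hat y.
\]
\end{lemma}

\begin{proof}
Consider the downward closed sets $\{o,e_1,\ldots,e_4,m_1,\ldots,m_4\}$ and $\{c\}$, with spectra $\Y_1$ and $\Y_2$.

The first set has exactly one generator at each face of the $4$-cycle with vertices $1,2,3,4$, including the empty face. All its correspondences have one element. So $\Y_1$ is the unreduced suspension of this cycle, and $G$ acts only through the cube. The action on the cycle is antipodal, which gives $\Y_1\simeq S^{2\lambda}$.

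The second set is one generator at the vertex $\{1,3\}$, whose two coordinates are exchanged by $\rho$. Hence $\Y_2\simeq S^{1+\lambda}$. Let $\Y=\Y_1\vee\Y_2$, with Thom classes $U_1,U_2\in H^2_G(\Y)$.

The generators of $\X'/\Y$ form two sets $\{p_2,a_2,b_4\}$ and $\{p_4,a_4,b_2\}$. There are no coboundary terms between them, and they are exchanged by $\rho$. Each has cohomology $\Z$ in degree $3$. Therefore $H^\ast_G(\X'/\Y)$ is $\F$, concentrated in degree $3$, and it injects into $H^3(\X'/\Y;\F)$. We also have $H^2_G(\Y)=H^2(\Y;\F)$.

By (\ref{eq:y}), the image of $H^2(\X';\F)$ in $H^2(\Y;\F)$ is spanned by $U_1+U_2$. It follows that the connecting homomorphism
\[
H^2_G(\Y)\longrightarrow H^3_G(\X'/\Y)
\]
is surjective, with kernel spanned by $U_1+U_2$. By exactness, $H^\ast_G(\X')\to H^\ast_G(\Y)$ is injective, and $U_1+U_2$ is the image of a class $\hat y$ which restricts to $y$.

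We can therefore check the identity in $H^\ast_G(\Y)$. By (\ref{eq:thom}),
\[
\Sq^1(U_1+U_2)=wU_2,\qquad \Sq^2(U_1+U_2)=w^2U_1=w^2(U_1+U_2)+w\cdot wU_2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cone}]
We can replace $\X^7(D)$ by $\X'$. The restriction of the homotopy orbits to the circle $\R P^1\subset BG$ is the mapping torus of $\varphi$, that is, the cone $\T$ of $1-\varphi$.

The map $\varphi$ is the identity on $H^\ast(\X';\F)$, because these groups have dimension at most one. So we have exact sequences
\[
0\longrightarrow H^{k-1}(\X';\F)\stackrel{\partial}{\longrightarrow} H^k(\T;\F)\stackrel{\iota}{\longrightarrow} H^k(\X';\F)\longrightarrow 0,
\]
and multiplication by $w$ on $H^\ast(\T;\F)$ is $\partial\circ\iota$. In particular, $H^2(\T;\F)\cong\F$ is generated by the restriction of $\hat y$. As $w^2=0$ on the circle, Lemma \ref{lm:borel} shows that the second Steenrod square of this generator is $\partial(\Sq^1y)$, which is non-zero.
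\end{proof}

\section{The surfaces}

We identify $B^4$ with $B^3\times[0,1]$, where $B^3$ is a large round ball. A cobordism from $L_0$ to $L_1$ is then a surface bounded by the split union of $L_1$ and the mirror of $L_0$. A smooth isotopy in $B^4$ relative to the boundary is an isotopy as in Theorem \ref{thm:LLS}.

\subsection{The construction}

Let $\Phi$ be the cobordism from $D$ to itself traced out by the rotations with angles from $0$ to $\pi$. Thus $\X(\Phi)=\varphi$ in quantum degree $7$.

For $k\geq3$ let $D_k$ be the closure of the braid $\sigma_0^k$ on two strands, which we number $0$ and $1$. Let $C$ be the cobordism given by an isotopy from $D$ to $D_3$, followed by the insertion of two crossings, ending at $D_5$. It is connected and has genus $1$.

Now consider a quasipositive braid
\[
\beta=\prod_i w_i\sigma_{k_i}w_i^{-1}
\]
on the strands $1,\ldots,n$ whose closure is a knot. It determines a surface $F_\beta\subset B^4$ by the following movie. Create $n$ concentric circles, produce the word $\prod_i w_iw_i^{-1}$ by second Reidemeister moves, and insert the letters $\sigma_{k_i}$.

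If we start with $D_5$ in place of the first circle, the same movie is a cobordism $P_\beta$ from $D_5$ to the closure $D_\beta$ of $\sigma_0^5\beta$. It is the boundary connected sum of a product with $F_\beta$.

\begin{definition}
For $i\in\{0,1\}$ let
\[
\Sigma_i^\beta=P_\beta\circ C\circ\Phi^i=(C\circ\Phi^i)\bs F_\beta.
\]
\end{definition}

The knot $P(-3,5,7)$ has genus $1$ and Alexander polynomial $1$, and with the appropriate chirality it is strongly quasipositive \cite{Rud}. So the knot $J$ of Theorem \ref{thm:main} is the closure of a strongly quasipositive braid $\beta_0$. The surface $F_{\beta_0}$ is a Seifert surface of minimal genus, pushed into the ball. In particular, it is a $\Z$-surface of genus $4$. We set $\Sigma_i=\Sigma_i^{\beta_0}$. These surfaces are connected, have genus $5$, and are bounded by $L$.

\begin{proof}[Proof of Theorem \ref{thm:main} (2)]
If we regard the surfaces as cobordisms starting at $D$, their chain maps differ by $\rho_\ast$, and Lemma \ref{lm:chain} applies.

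If we regard them as cobordisms between $L$ and the empty link, then $\Sigma_1$ is obtained from $\Sigma_0$ by attaching a collar. In this collar the mirror of $D$ makes a half-turn about its own centre, while the other component is fixed. The complex of a split diagram is the tensor product of the complexes of its parts, and the complex of the mirror is the dual complex \cite{Khob}. So up to sign the collar induces the tensor product of the identity with the dual of $\rho_\ast$. This is homotopic to the identity by Lemma \ref{lm:chain}.
\end{proof}

\subsection{The topological isotopy}

\begin{lemma}\label{lm:group}
The cobordisms $C$ and $C\circ\Phi$ are $\Z$-surfaces.
\end{lemma}

\begin{proof}
Their complements are diffeomorphic, so it is enough to consider $C$. All its critical points are saddles. Hence the link group of each regular level surjects onto the fundamental group of the complement.

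It follows that this group is generated by the meridians $a,b$ of the two strands of $D_3$, taken in a half-plane bounded by the braid axis and away from the inserted crossings. The level $D_3$ gives the relation $aba=bab$, and the level $D_4$ gives $abab=baba$. Then $babb=abab=baba$, so $a=b$. The group is therefore cyclic, and its abelianization is $\Z$.
\end{proof}

Let $O$ be the union of the three round Seifert circles of $D$.

\begin{lemma}\label{lm:slide}
Let $W$ be a cobordism all of whose levels are invariant under $\rho$, and whose level is $O$ during some interval of time. If one end of $W$ is $D$, then attaching $\Phi$ at this end does not change the isotopy class of $W$ relative to the boundary.
\end{lemma}

\begin{proof}
Take a smooth function $\theta\colon[0,1]\to[0,\pi]$ which is $0$ near $0$ and $\pi$ near $1$. Let $W^\theta$ be obtained by rotating the level of $W$ at time $t$ by the angle $\theta(t)$. Linear interpolation shows that all the $W^\theta$ are isotopic relative to the boundary.

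If $\theta$ only varies while the level is $O$, then $W^\theta=W$. If $\theta$ only varies in a collar of the given end, then $W^\theta$ is $W$ with $\Phi$ attached.
\end{proof}

Let $Q$ be the cobordism from $D$ to $O$ which deletes the four crossings by four band moves. We choose it so that all its levels are invariant under $\rho$.

\begin{lemma}\label{lm:stable}
The surfaces $C\#4T^2$ and $(C\circ\Phi)\#4T^2$ are smoothly isotopic relative to the boundary.
\end{lemma}

\begin{proof}
A band move followed by its inverse attaches an orientation compatible $1$-handle. So $W=\overline{Q}\circ Q$ is the product cobordism of $D$ with four such handles attached. By Lemmas \ref{lm:handle} and \ref{lm:group}, the surface $C\circ W\circ\Phi^i$ is isotopic to $(C\circ\Phi^i)\#4T^2$ for $i=0,1$. By Lemma \ref{lm:slide}, $W\circ\Phi$ is isotopic to $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1)]
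Let $\Delta$ be the disc for $J$ given by Theorem \ref{thm:CP} (1). We can assume that it is a product near its boundary, and we attach four standard tori in this collar. By Theorem \ref{thm:CP} (2), $F_{\beta_0}$ is topologically isotopic to $\Delta\#4T^2$ relative to the boundary.

The standard tori can be slid along the surface into the other summand of a boundary connected sum. Hence $\Sigma_i$ is topologically isotopic, relative to the boundary, to
\[
\big((C\circ\Phi^i)\#4T^2\big)\bs\Delta.
\]
The isotopy of Lemma \ref{lm:stable} fixes the boundary of the first summand, so it extends by the identity over the second.
\end{proof}

\subsection{The smooth obstruction}

We first show that the class $y$ extends over our cobordisms in such a way that its second Steenrod square vanishes.

\begin{lemma}\label{lm:section}
Let $\beta$ be a quasipositive braid whose closure is a knot. Then
\[
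\Kh(\overline{P_\beta})\colon\Kh(D_\beta;\F)\to\Kh(D_5;\F)
\]
has a homogeneous right inverse which commutes with $\Sq^2$.
\end{lemma}

\begin{proof}
We only consider generators of $D_\beta$ at which all negative crossings have their oriented smoothing. This is the $1$-smoothing, so these generators are upward closed. For such a generator let $v$ be the set of positive crossings of $\beta$ that have the $1$-smoothing.

Call a circle \emph{outer} if it passes through the part of the diagram occupied by $\beta$. If $v=\emptyset$, the outer circles are the round circles $2,\ldots,n$ and one further circle containing strand $1$, which we call the base circle. Consider the following types of generators.
\begin{enumerate}
\item[(I)] $v=\emptyset$, and the circles $2,\ldots,n$ are labelled $x$.
\item[(II$_k$)] $v=\emptyset$, the circle $k$ is labelled $1$, and all other outer circles are labelled $x$. Here $2\leq k\leq n$.
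\item[(III$_k$)] $v$ is a non-empty set of letters $\sigma_k$, and all outer circles are labelled $x$. Here $1\leq k\leq n-1$.
\end{enumerate}
In each case the smoothing of $\sigma_0^5$ and the labels of the remaining circles are arbitrary.

Changing a crossing of $\sigma_0^5$ preserves each type. Changing a positive crossing $\sigma_l$ with no other letter $\sigma_l$ in $v$ merges two outer circles. The result is zero unless one of them is labelled $1$, and then it has type (III$_l$). Changing a further crossing $\sigma_k$ in type (III$_k$) splits a circle labelled $x$, and the result again has type (III$_k$).

So the listed generators are upward closed, and they span a subcomplex $\mathcal N$. Those of types (II) and (III) span a subcomplex $\mathcal N'\subset\mathcal N$. The Burnside functor on the generators of type (I) is that of $D_5$. We obtain maps of spectra which induce
\begin{equation}\label{eq:zigzag}
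\Kh(D_5;\F)\longleftarrow H^\ast(\mathcal N)\longrightarrow\Kh(D_\beta;\F),
\end{equation}
and both homomorphisms commute with $\Sq^2$.

We claim that $\mathcal N'$ is acyclic. It is the tensor product of the reduced complex of $D_5$ with a complex $E$. The complex $E$ has a basis consisting of elements $v_2,\ldots,v_n$ in degree $0$, and of the non-empty sets of positive letters $\sigma_k$ for each $k$.

Since the closure of $\beta$ is a knot and $\beta$ has the given form, every $\sigma_k$ occurs as a positive letter. For fixed $k$ the non-empty sets form the cochain complex of a simplex. Its cohomology is generated by the sum $s_k$ of the sets with one element. We have $\delta v_k=s_{k-1}+s_k$, where $s_n=0$. This matrix is triangular with ones on the diagonal, so $E$ is acyclic.

The left arrow in (\ref{eq:zigzag}) is therefore an isomorphism, and we get a map from $\Kh(D_5;\F)$ to $\Kh(D_\beta;\F)$ which commutes with $\Sq^2$. For a cocycle $\alpha$ of $D_5$, write $\alpha'$ for the corresponding cochain of type (I), and $x\alpha$ for the product with $x$ on the base circle. Then $\delta\alpha'=x\alpha\otimes s_1$, so our map sends $\alpha$ to the cocycle
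\[
\alpha'+\sum_{k=2}^n x\alpha\otimes v_k.
\]
In each of its terms all crossings of $\beta$ have their oriented smoothing. By (K1) and (K2), it is unchanged when these crossings are removed in the movie of $\overline{P_\beta}$. By (K3), the deaths of the circles $2,\ldots,n$ send $\alpha'$ to $\alpha$ and the other terms to zero.
\end{proof}

\begin{lemma}\label{lm:extend}
Let $f$ be the restriction of $\X(\Sigma_0^\beta)$ to $\X^7(D)$. There is a homogeneous class $y'\in\Kh^{2,\ast}(D_\beta;\F)$ with $f^\ast y'=y$ and $\Sq^2y'=0$.
\end{lemma}

\begin{proof}
By (K1), deleting a crossing of $D_k$ induces a surjective chain map. Its kernel is the complex of a diagram of the unknot with $k-1$ kinks, and the cohomology of this kernel lies in degree $k$. So the map to $\Kh(D_{k-1};\F)$ is an isomorphism in homological degrees up to $k-2$.

Applying this for $k=5$ and $k=4$ gives $\alpha\in\Kh^{2,9}(D_5;\F)$ with $\Kh(\overline{C})(\alpha)=y$. The homology of $T(2,5)$ over $\F$ is supported in the bidegrees $(i,j)$ with $j-2i\in\{3,5\}$. Hence $\Kh^{4,9}(D_5;\F)=0$, and $\Sq^2\alpha=0$. Let $y'$ be the image of $\alpha$ under the right inverse of Lemma \ref{lm:section}.
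\end{proof}

The next proposition contains Theorem \ref{thm:main} (3).

\begin{proposition}\label{prop:smooth}
Let $\beta$ be a quasipositive braid whose closure is a knot. Then $\X(\Sigma_1^\beta)$ is not homotopic to $\pm\X(\Sigma_0^\beta)$. In particular, $\Sigma_0^\beta$ and $\Sigma_1^\beta$ are not smoothly isotopic relative to the boundary.
\end{proposition}

\begin{proof}
We have $\X(\Sigma_1^\beta)=\X(\Sigma_0^\beta)\circ\X(\Phi)$. Assume that this is homotopic to $\varepsilon\X(\Sigma_0^\beta)$ in the quantum degrees $1$ and $7$, with $\varepsilon=\pm1$.

The generator of $D_\beta$ at the oriented smoothing with all labels $x$ is an integral cocycle \cite{Pla}. By (K1), (K2) and (K3) it is sent to the corresponding generator of $D_3$, up to sign. That class generates $\Kh^{0,1}(K;\Z)\cong\Z$. So $\X(\Sigma_0^\beta)$ induces a surjection onto this group. Since $\X(\Phi)$ acts on it as the identity, $\varepsilon=1$.

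In quantum degree $7$ we now have $f\circ\varphi\simeq f$, so $f$ extends to a map $\tilde f$ on the cone $\T$ of $1-\varphi$. Let $y'$ be as in Lemma \ref{lm:extend}. Then $\tilde f^\ast y'\in H^2(\T;\F)$ is non-zero, as it restricts to $y$. On the other hand,
\[
\Sq^2\tilde f^\ast y'=\tilde f^\ast\Sq^2y'=0.
\]
This contradicts Proposition \ref{prop:cone}. The last statement follows from Theorem \ref{thm:LLS} and Remark \ref{rm:sign}.
\end{proof}

\subsection{Larger families}

\begin{proof}[Proof of Theorem \ref{thm:family}]
For $\nu\in\{0,1\}^r$ consider
\[
\Sigma_\nu=(C\circ\Phi^{\nu_1})\bs\cdots\bs(C\circ\Phi^{\nu_r})\bs F_{\beta_0},
\]
where all sums are taken along the outgoing ends. This is a connected surface of genus $r+4$. It runs from the split union of $r$ trefoils to a knot which does not depend on $\nu$.

Property (2) follows from Lemma \ref{lm:chain} as before. For property (1) we replace $F_{\beta_0}$ by $\Delta\#4T^2$. We then slide the four tori into one summand at a time, and use Lemma \ref{lm:stable} to change the corresponding coordinate of $\nu$.

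Now suppose that $\Sigma_\nu$ and $\Sigma_{\nu'}$ are smoothly isotopic relative to the boundary, and that $\nu_k\neq\nu_k'$. Let $S$ be the surface given by the births of the circles of $O$, followed by $\overline{Q}$. It is the fibre surface of $K$, pushed into the ball. Cap off all trefoils except the $k$-th with copies of $S$.

By Lemma \ref{lm:slide}, $\Phi\circ S$ is isotopic to $S$. Moreover, $C\circ S$ is obtained from the fibre surface of the trefoil by adding the two bands that turn it into the quasipositive surface of $\sigma_0^5$. The two capped surfaces are therefore $\Sigma_0^\beta$ and $\Sigma_1^\beta$, where $\beta$ is the connected sum of $\beta_0$ with $r-1$ copies of this braid. They are isotopic relative to the boundary, contradicting Proposition \ref{prop:smooth}.
\end{proof}

\section{Calculations}\label{sec:calc}

We now carry out the calculation of Proposition \ref{prop:cone} in the framed $1$-flow categories of \cite{LOS,Sch}, with the conventions of \cite[\S2]{Sch}. This is independent of Lemma \ref{lm:borel} and is not needed for the proofs above. It shows how the Steenrod square arises from the change of signs.

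\subsection{The mapping cone}

A vertex of $\X'$ contains at most one of the crossings $2$ and $4$. Recording it as $(u_1,u_3,u_2+u_4)$, we see that the $1$-flow category of $\X'$ covers part of the $3$-dimensional cube.

The standard sign assignment $s$ is $0$ on edges in the first direction, $u_1$ on edges in the second, and $u_1+u_3$ on edges in the third. The standard frame assignment is zero. The rotation exchanges the first two coordinates, and $A\mapsto s(A)+s(\rho A)$ is the coboundary of $u_1u_3$. So $\rho$ amounts to a sign change at the generators whose vertex contains $1$ and $3$.

The cone has objects $g$ and $\bar g$ for each generator $g$ of $\X'$, with $|\bar g|=|g|+1$. Both copies of $\X'$ keep their signs and framings. We add points $P_g\in\M(\bar g,g)$ and $P_g'\in\M(\bar g,\rho g)$ with
\[
s(P_g)=|g|+1,\qquad s(P'_g)=|g|+u_1u_3,
\]
where $u$ is the vertex of $g$. For each point $A\in\M(g,g')$ we add intervals $I_A\subset\M(\bar g,g')$ and $I'_A\subset\M(\bar g,\rho g')$, framed by
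\[
f(I_A)=s(A)\,|g'|,\qquad f(I'_A)=s(\rho A)\,|g|.
\]

We have to check the compatibility condition for the new hexagons. Consider a square with lowest object $g''$, lower edges $B_1,B_2$ and upper edges $A_1,A_2$. The framings of its four intervals $I$ add up to
\[
|g''|+s(A_1)+s(A_2)=s(P_{g''})+s(B_1)+s(B_2).
\]
The framings of its four intervals $I'$ add up to $|g''|+s(\rho B_1)+s(\rho B_2)$, and $s(P'_{g''})=|g''|$ because $|g''|\leq1$. These are the required identities, so the cone is a framed $1$-flow category.

\subsection{The Steenrod square}

The cocycle $y$ extends over the cone as
\[
m_3+p_2+c+\bar e_1+\bar e_4.
\]
Each object of degree $3$ has either zero or two points leading to these five objects, so the pairs in the boundary matching are forced. Six of the pairs have equal signs and give directed edges. We order them as follows, naming a point by its target where possible:
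\[
a_2\colon(m_3,p_2),\quad b_2\colon(m_3,c),\quad b_4\colon(p_2,c),\quad \bar p_2,\bar p_4\colon(p_2,\bar e_1),\quad \bar c\colon(P_c,P'_c).
\]
For each of the four objects of degree $4$ the special graph structure is a single circle, and all its intervals have framing $0$. So the value of $\sq$ is one plus the number of directed edges pointing in a chosen direction.

Table \ref{tab:sq} lists the objects of degree $3$ whose pairs are met along this circle. A superscript indicates whether a directed edge is traversed forwards or backwards.

\begin{table}[ht]
\begin{tabular}{|c||l|c|c|}
\hline
Object & Circle & Forward edges & $\sq$\\
\hline\hline
$\bar a_2$ & $\bar m_3,\ a_2^+,\ \bar p_2^{\,+},\ \bar m_4$ & $2$ & $1$\\
$\bar a_4$ & $\bar m_1,\ a_2^+,\ \bar p_4^{\,+}$ & $2$ & $1$\\
$\bar b_2$ & $\bar m_3,\ b_2^+,\ \bar c^{\,+},\ b_4^-,\ \bar p_4^{\,+},\ \bar m_4$ & $3$ & $0$\\
$\bar b_4$ & $\bar m_1,\ b_2^+,\ \bar c^{\,-},\ b_4^-,\ \bar p_2^{\,+}$ & $2$ & $1$\\
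\hline
\end{tabular}
\vspace{0.2cm}
\caption{\label{tab:sq}The cochain $\sq$ on the mapping cone.}
\end{table}

The sum $\bar a_2+\bar a_4+\bar b_2+\bar b_4$ is a cycle over $\F$, and $\sq$ takes the value $1$ on it. Hence $\Sq^2$ is non-zero, in agreement with Proposition \ref{prop:cone}.

Our argument needs the trefoil as a separate boundary component, and it needs genus in order to apply Theorem \ref{thm:CP}. This leaves open the

\begin{question}
Is there an exotic pair of slice discs which is distinguished by the Khovanov spectrum, but not by Khovanov homology?
\end{question}

\end{document}
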